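\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\real}{\mathbb R}
\newcommand{\pr}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\pt}[1]{\par\smallskip\noindent\emph{Part #1.}}
\newcommand{\stm}[1]{\par\smallskip\noindent\emph{Statement #1.}}

\title{On the Percolation Threshold of Random Geometric Graphs in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the random geometric graph in the plane (Gilbert's disc model)
has an infinite component as soon as its mean degree exceeds
$4\pi/\sqrt3<7.26$. The best earlier rigorous bound known to us is $10.588$,
proved by Hall in 1985. We also determine the rate at which connections in the
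uncovered region decay when the intensity $\lambda$ is large: up to an error
$e^{-c\lambda}$, it is given by an explicit Sturm--Liouville problem. This
expresses as an eigenvalue the second-order constant in barrier coverage, whose
value had been obtained by simulation. Both results come from counting shortest
uncovered paths according to the discs that they touch.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Random geometric graphs} were introduced by Gilbert~\cite{Gilbert} in 1961
as a model of large radio networks. Take a Poisson process $\cP$ of intensity
$\lambda$ in the plane, and join two of its points whenever the unit discs around
them overlap. The mean degree of this graph is $4\pi\lambda$. There is a critical
intensity $\lambda_c$ above which the graph has an infinite component, and below
which it has none (see the books \cite{BR,MR}). Locating $\lambda_c$ is the
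oldest problem about the model.

In 1985, Hall~\cite{Hall} proved that $2.184<4\pi\lambda_c<10.588$. His upper
bound comes from a comparison with site percolation on the triangular lattice,
and to the best of our knowledge it has not been improved since. Much sharper
estimates are available if one accepts statistical evidence. Balister,
Bollob\'as and Walters~\cite{BBW} reduced the problem to a finite one, and
deduced by Monte Carlo methods that $4\pi\lambda_c$ lies between $4.508$ and
$4.515$ with $99.99\%$ confidence. Ziesche~\cite{Ziesche} gave lower bounds of
both kinds in several dimensions.

A related problem arises when the discs are the ranges of sensors. The
\emph{vacant set} is the part of the plane that no disc covers, and a long vacant
path is a route for an undetected intruder. Two points at distance $R$ are joined
by such a path with probability $e^{-(\tau+o(1))R}$, for some
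$\tau=\tau(\lambda)$. A straight empty corridor shows that $\tau\le2\lambda$, but
straight corridors do not dominate. This was shown by Balister, Bollob\'as and
Sarkar~\cite{BBS} in their work on \emph{barrier coverage} (see
also~\cite{BBSK}). For intensity $1$ and a large connection distance $r$, they
found that gaps across a strip become rarer with its width at the exponential
rate $r-\alpha r^{-1/3}+\cdots$, and obtained the value $\alpha\approx1.12794$ by
simulation. A correction of the same order appears in the work of den Hollander,
Jansen, Koteck\'y and Pulvirenti~\cite{HJKP} on Widom--Rowlinson droplets, where
it is described through an integral operator in two variables.

Our first result (Theorem~\ref{thm:threshold}) is that
\[
\lambda_c\le 1/\sqrt3,\qquad\text{that is,}\qquad 4\pi\lambda_c<7.256 .
\]
This does not determine $\lambda_c$, but it removes more than half of the gap
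between Hall's upper bound and the numerical value. The proof uses no computer.

Our second result (Theorem~\ref{thm:rate}) determines $\tau$ at high intensity.
Put $q(\psi)=2\lambda-\mu\cos\psi$, and let $\tau_*$ be the value of
$\mu\in(0,2\lambda)$ for which
\begin{equation}\label{eq:SL}
-\left(\frac{f'}{q}\right)'+qf=\frac{2\lambda}{q^2}\,f
\end{equation}
has a positive $2\pi$-periodic solution. We show that
$|\tau-\tau_*|\le e^{-c\lambda}$ for large $\lambda$. The second-order constant
for crossing a strip is then an eigenvalue of a limiting form
of~\eqref{eq:SL} (Corollary~\ref{cor:barrier}).

Both proofs are Peierls arguments carried out without a lattice. A shortest
vacant path is a taut string, which is determined by the discs that it touches
and whose neighbourhood contains no point of $\cP$. The expected number of such
strings can be computed exactly if one ignores two effects: the neighbourhood may
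overlap itself, and a disc may be touched twice. In Section~\ref{sec:geometry} we
show that overlaps cost at most half a unit of area per radian of turning. In
Section~\ref{sec:threshold} we show that, in a suitable averaged sense, discs
which have already been touched do not increase the count. In
Section~\ref{sec:dense} we show that both effects are exponentially small when
$\lambda$ is large. Describing an interface by its extreme points and summing
over them is an idea used in~\cite{BBS,HJKP}. We also use the classical tube
formula~\cite{Hotelling} and the edges of the Gabriel graph~\cite{GS}.

Throughout the paper, $B(x)$ is the open unit disc centred at $x$, the vectors
$e_1,e_2$ are the standard basis, $v^\perp$ is $v$ rotated by $+\pi/2$, and
$|\cdot|$ denotes length or area as appropriate. The letters $c$ and $C$ stand
for positive absolute constants, which may change from line to line.

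\section{Geometric Properties}\label{sec:geometry}

This section is deterministic. Let $X\subset\real^2$ be locally finite, with no
two points at distance exactly $2$, and let
$V(X)=\real^2\setminus\bigcup_{p\in X}B(p)$.

A \emph{string} is a $C^1$ curve $\gamma:[0,L]\to\real^2$, parametrised by arc
length, which consists of finitely many segments (\emph{flights}) and arcs of
unit circles, no two arcs being adjacent. The centres of these circles are the
\emph{centres} of $\gamma$. We write $A$ for the total length of the arcs,
$\psi(s)$ for a continuous determination of the angle of $\gamma'(s)$, and
$n(s)=\gamma'(s)^\perp$. Thus $|\psi'|=1$ on arcs and $\psi'=0$ on flights.

A \emph{geodesic} is a shortest path in $V(X)$. It is well known that any two
points in one component of $V(X)$ are joined by a geodesic, and that every
geodesic is a string with centres in $X$. Indeed, a geodesic is straight away
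from the circles $\partial B(p)$, it cannot pass through a corner of $V(X)$, and
it meets and leaves the circles tangentially.

The \emph{normal} at time $s$ is the segment $\{\gamma(s)+un(s):|u|<1\}$. Let
$N(\gamma)$ be the union of the normals, and let
$T(\gamma)=\bigcup_sB(\gamma(s))$. Then $\gamma\subset V(X)$ if and only if
$T(\gamma)\cap X=\emptyset$. The map $(s,u)\mapsto\gamma(s)+un(s)$ has Jacobian
$1-u\psi'(s)$, whose integral over $|u|<1$ is $2$. Also, $T(\gamma)$ is covered
by $N(\gamma)$ and two half-discs. Hence
\begin{equation}\label{eq:tube}
|N(\gamma)|\le|T(\gamma)|\le|N(\gamma)|+\pi\le2L+\pi ,
\end{equation}
and $|N(\gamma)|=2L$ when the normals are disjoint. Our aim is a lower bound on
$|N(\gamma)|$ for geodesics. We begin with a standard property of curves of
bounded curvature.

\begin{lem}\label{lem:local}
Let $\gamma$ be a string and let $s<s'$.
\begin{enumerate}
\item Assume that $s'-s<\pi$, or that $|\psi|<\pi/4$ on $[s,s']$. If
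$\gamma(s)+un(s)=\gamma(s')+u'n(s')$ with $|u|,|u'|\le1$, then $|u|=|u'|=1$ and
$\gamma|_{[s,s']}$ is a single arc.
\item If $s'-s=\pi$, then $|\gamma(s')-\gamma(s)|\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar\psi=(\psi(s)+\psi(s'))/2$ and $\Delta=|\psi(s')-\psi(s)|$. Under either
assumption of the first statement, $|\psi-\bar\psi|<\pi/2$ on $[s,s']$.
Projecting on the direction $\bar\psi$ gives
\[
(|u|+|u'|)\sin\frac\Delta2\ \ge\ \int_s^{s'}\cos(\psi-\bar\psi)\ \ge\
\int_s^{s'}\cos(\psi-\bar\psi)\,|\psi'|\ \ge\ 2\sin\frac\Delta2 .
\]
The first integral is positive. So $\Delta>0$ and equality holds throughout,
which proves the first statement. For the second, the projection of
$\gamma(s')-\gamma(s)$ on $\gamma'(s+\pi/2)$ is at least
$\int_{-\pi/2}^{\pi/2}\cos t\,dt=2$.
\end{proof}

An \emph{edge} is a segment of length less than $2$ joining two points of $X$.
Edges do not meet $V(X)$. A \emph{Gabriel edge} is an edge such that the closed
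disc having it as a diameter contains no third point of $X$. Two Gabriel edges
can meet only at a common endpoint, because every convex quadrilateral has an
angle of at least $\pi/2$.

Given a geodesic $\gamma$, let $u_\pm(s)$ be the least $u\in(0,1)$ such that
$\gamma(s)\pm un(s)$ lies on a Gabriel edge, and let $u_\pm(s)=1$ if there is no
such $u$. The \emph{rib} at time $s$ is
$\{\gamma(s)+un(s):-u_-(s)<u<u_+(s)\}$.

\begin{lem}\label{lem:ribs}
The ribs of a geodesic are pairwise disjoint.
\end{lem}

\begin{proof}
We repeatedly use the fact that a union of discs with a common point is
star-shaped about that point. In particular,
\begin{equation}\label{eq:triangle}
z\in B(p)\cap B(p')\quad\Longrightarrow\quad
\text{the triangle $pzp'$ lies in $B(p)\cup B(p')$.}
\end{equation}
Suppose that the ribs at times $s<s'$ share a point $w$, and put $x=\gamma(s)$
and $y=\gamma(s')$. Then $0<|x-y|<2$, and $s'-s\ge\pi$ by
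Lemma~\ref{lem:local}. We reach a contradiction by joining $x$ to $y$ in $V(X)$
with a path shorter than $\pi$.

\pt1 We show that no edge meets $[x,y]$. By~\eqref{eq:triangle}, the triangle
$xwy$ contains no point of $X$. A Gabriel edge meeting $[x,y]$ would therefore
meet $[x,w]$ or $[y,w]$, contrary to the definition of ribs. Now suppose that
some edge meets $[x,y]$, and take a shortest one, $[p,p']$. It is not a Gabriel
edge, so its diametral disc contains a third point $p''\in X$. The discs around
$p,p',p''$ all contain the midpoint of $[p,p']$, and they cover the sides of the
triangle $pp'p''$. Hence they cover the triangle, which thus contains neither $x$
nor $y$. So $[x,y]$ meets one of the shorter edges $[p,p'']$ and $[p',p'']$, a
contradiction.

\pt2 Let $E$ be the closed disc with diameter $[x,y]$. We join $x$ to $y$ inside
$V(X)\cap E$. Take the line through $x$ and $y$ as the horizontal axis. If
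$p\in X$ and $B(p)$ meets $[x,y]$, then $B(p)$ cuts from the axis a chord
contained in $[x,y]$, and so $p$ is not on the axis. The \emph{cap} of $p$
consists of this chord and the part of $B(p)$ beyond it, as seen from $p$. Every
cap lies in $E$.

The cap of $p$ misses $B(p')$ whenever $p'\in X$ is on the other side of the axis
from $p$. To see this, let $z$ be a common point. By~\eqref{eq:triangle}, the
triangle $pzp'$ contains neither $x$ nor $y$. It meets the axis in a segment
which contains a point of the chord of $p$ and a point of the edge $[p,p']$. This
edge then meets $[x,y]$, contrary to Part~1.

In particular, all caps standing on one component of the union of the chords are
on the same side of the axis. Walk from $x$ to $y$ along the axis, and replace
each such component by the outer envelope of its caps. Let $z$ be a point of an
envelope, say above the axis. By the previous paragraph, $z$ is in no disc
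centred above the axis. Any other disc containing $z$ would contain the vertical
segment from $z$ to the axis, and would have a cap rising above the envelope. So
the walk stays in $V(X)\cap E$.

\pt3 Take a circle concentric with $E$, larger than $E$ and of radius less than
$1$. Add to $X$ finitely many points whose discs cover this circle and miss $E$,
without creating a pair at distance exactly $2$. By Part~2, there is a geodesic
from $x$ to $y$ in the new vacant set. It is a string of diameter less than $2$,
so by Lemma~\ref{lem:local}(2) its length is less than $\pi$.
\end{proof}

It remains to measure what was lost in cutting the normals down to ribs.

\begin{prop}\label{prop:area}
Every geodesic $\gamma$ satisfies $|N(\gamma)|\ge2L-A/2-4\pi$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ribs}, $|N(\gamma)|$ is at least $2L$ minus the integral of the
Jacobian over the discarded parts of the normals. We show that on the left side
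this integral is at most $2\pi$ plus half the length of the arcs that turn right.
Adding the symmetric bound for the right side proves the statement.

Suppose that $u_+(s)<1$, and let $e$ be the Gabriel edge that is met first. The
disc $B(\gamma(s))$ meets $e$ but contains neither of its endpoints. So it cuts
from the line of $e$ a chord contained in $e$. Hence $\gamma(s)$ is not on this
line, the normal crosses $e$ transversally at an interior point, and the rest of
the normal lies in the diametral disc of $e$. So does its tip
$\Gamma(s)=\gamma(s)+n(s)$, and therefore $\Gamma(s)\notin X$.

It follows that $\{s:u_+(s)<1\}$ is open in $[0,L]$, and that $e$ is constant on
each component $I$ of this set. Choose coordinates so that $e$ is on the
horizontal axis and $\gamma(I)$ is below it. On $I$, the tip is above the axis
and $|\sin\psi|\le|e|/2<1$, so we may take $|\psi|<\pi/2$. Moreover $\gamma$
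never turns left on $I$, since the tip would then be a centre of $\gamma$. Thus
$\gamma(I)$ and $\Gamma(I)$ are graphs of concave functions, and the left halves
of the normals over $I$ are disjoint. The loss due to $I$ is therefore the area
of the region $R_I$ swept by their discarded parts.

At most two components contain $0$ or $L$. For these we use $|R_I|\le\pi$, which
holds because $R_I$ lies in the diametral disc of $e$.

Now let $I=(s_0,s_1)$ be any other component. By continuity, $\Gamma(s_0)$ and
$\Gamma(s_1)$ lie on $e$. Hence $\theta_0=\psi(s_0)$ and $\theta_1=-\psi(s_1)$
belong to $(0,\pi/2)$, and $\Theta=\theta_0+\theta_1$ is the total length of the
arcs in $I$. The curve $\gamma(I)$ lies in the wedge $\Omega$ below its two end
tangents, so $R_I$ lies in the part of $\Omega+B(0)$ above the axis. The boundary
of $\Omega+B(0)$ consists of a unit arc of angle $\Theta$ and two rays, which
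contain $\Gamma(s_0)$ and $\Gamma(s_1)$. So the part above the axis is a triangle
with base at most $2$ and base angles $\theta_0,\theta_1$, whose apex has been
rounded off by this arc. The rounding removes an area $\tan(\Theta/2)-\Theta/2$.
By convexity of the cotangent,
\[
|R_I|\le\frac{2}{\cot\theta_0+\cot\theta_1}-\tan\frac\Theta2+\frac\Theta2
\le\frac\Theta2 .\qedhere
\]
\end{proof}

\section{Threshold Properties}\label{sec:threshold}

We return to the Poisson process, and write $x\conn y$ if $x$ and $y$ are in the
same component of $V(\cP)$. We use two standard tools (see~\cite{LP}). The
Harris--FKG inequality says that two increasing events, or two decreasing events,
are positively correlated. The Mecke formula says that the expected sum of
$F(p_1,\dots,p_n;\cP)\ge0$ over tuples of distinct points of $\cP$ equals
$\lambda^n\int\mathbf EF(p_1,\dots,p_n;\cP\cup\{p_1,\dots,p_n\})\,
dp_1\cdots dp_n$.

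Let $t(R)=\pr(0\conn Re_1)$. We have $t(R)\ge e^{-\lambda(2R+\pi)}$, and
$t(R+R')\ge t(R)t(R')$ by Harris--FKG. Hence the limit
\[
\tau=\tau(\lambda)=\lim_{R\to\infty}-\frac{\log t(R)}{R}
\]
exists, and $t(R)\le e^{-\tau R}$ for all $R$. By isotropy, for $\mu\ge0$ the
integral
\[
\chi(\mu)=\int_{\real^2}\pr(0\conn y)\,e^{\mu y_1}\,dy
\]
is finite if $\mu<\tau$ and infinite if $\mu>\tau$.

Almost surely, a geodesic from $0$ to a given point $y$ begins and ends with a
flight. List its distinct centres $p_1,\dots,p_n$ in order of first use. The
Mecke formula gives
\begin{equation}\label{eq:mecke}
\chi(\mu)\le\sum_{n\ge0}\lambda^n\int\sum_\gamma e^{\mu y_1-\lambda|T(\gamma)|}
\,dp_1\cdots dp_n\,dy .
\end{equation}
The inner sum is over strings from $0$ to $y$ that begin and end with a flight,
have this list of centres, and avoid the discs $B(p_i)$. It may be restricted to
strings with any measurable property that all geodesics have.

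We need some definitions in order to evaluate~\eqref{eq:mecke}. A \emph{state} is
a triple $z=(x,v,\sigma)$ consisting of a point, a unit vector and a sign. Its
\emph{centre} is $x+\sigma v^\perp$. A \emph{step} from $z$ starts at $x$ in
direction $v$, turns through an angle $a>0$ around this centre, and then makes a
flight of length $\ell>0$.

Let $Y$ be a finite set containing the centre of $z$, to be thought of as the
centres used so far. A step is \emph{free} if it stays in $V(Y)$. If it ends at
$y$ in direction $v'$ and the state $z'=(y,v',\sigma')$ has its centre in $Y$, we
say that it \emph{lands} at $z'$. A \emph{$Y$-run} from $z$ is a nonempty
sequence of free steps, each starting where the previous one lands. The last step
need not land. We integrate over runs using counting measure for the earlier
steps and $\ell\,d\ell\,da$ for the last one.

For each $\epsilon\in\{-1,0,1\}$, the map
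$(a,\ell)\mapsto y+\epsilon v'^\perp$ has Jacobian $\ell$. Indeed, its
$\ell$-derivative is $v'$, and its $a$-derivative has component $\sigma\ell$ along
$v'^\perp$. Now cut a string in~\eqref{eq:mecke} at the first use of each centre,
and change variables. The $n$-th term becomes an integral over an initial flight,
with measure $\ell\,d\ell\,d\psi$, followed by $n$ runs. The $j$-th of them is a
$\{p_1,\dots,p_j\}$-run, and each of the $n$ cuts carries a factor $\lambda$ and a
sum over the sign of the new state.

Discarding a null set, we assume that the circles $\partial B(p)$, $p\in Y$, are
in general position. This means that no two are tangent, that no line is tangent
to three, and that no line tangent to two passes through a point where two of
them cross. In these conditions the origin counts as a circle of radius zero. We
only consider states reached by a flight from another circle.

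Fix $h\ge2/\sqrt3$ and put $k=3h/4$. Give a run the weight $e^{-kA-h(L-A)}$, and
let $S_Y(z)$ be the total weight of the $Y$-runs from $z$. If $Y$ is a single
point, then $S_Y(z)=1/(kh^2)$. In general, a disc of $Y$ blocks some flights but
creates new runs that bend around it. The following function keeps track of the
balance. Let
\[
g(\varphi)=3\,\mathrm{sgn}(\varphi)\left(1-(2/3)^{2|\varphi|/\pi}\right),
\qquad|\varphi|\le\pi/2,
\]
so that $g$ is odd and increasing, and $g(\pi/2)=1$. Suppose that the ray from
$x$ in direction $v$ first enters a disc $B(p)$, $p\in Y$, after a distance $D$.
Write $(p-x)\cdot v^\perp=\sin\varphi$ with $|\varphi|<\pi/2$, and set
$G_Y(x,v)=e^{-hD}g(\varphi)$. If the ray enters no disc, set $G_Y(x,v)=0$.
Finally, define
\[
U_Y(x,v,\sigma)=1-\sigma G_Y(x,v)\in[0,2].
\]

\begin{lem}\label{lem:runs}
$kh^2S_Y(z)\le U_Y(z)$.
\end{lem}

\begin{proof}
By reflection we may assume that $\sigma=1$. Let $x(a)$ and $v(a)$ be the
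position and direction after turning through an angle $a$, for $a$ up to the
first value (possibly infinite) at which the arc is blocked. Let $D(a)\le\infty$
and $\varphi(a)$ refer to the corresponding ray, and put
\[
H(a)=G_Y(x(a),v(a)),\qquad\Phi(a)=e^{-ka}(1-H(a))\ge0 .
\]
Then $\Phi(0)=U_Y(z)$. The function $\Phi$ is $C^1$ except at the isolated values
of $a$ where the first disc entered changes. We show that it decreases fast
enough to pay for all runs.

\pt1 Suppose that the first disc entered is locally constant. From $x'=v$ and
$v'=v^\perp$ we get
\begin{equation}\label{eq:derivs}
\varphi'=-1-\frac D{\cos\varphi},\qquad D'=-1-D\tan\varphi .
\end{equation}
Therefore, with $g$ and its derivative $g'$ evaluated at $\varphi$,
\[
kH-H'=e^{-hD}\left(g'-(h-k)g+\frac D{\cos\varphi}\,(g'-hg\sin\varphi)\right).
\]
We have $g'=\kappa(3-|g|)$, where $\kappa=\frac2\pi\log\frac32<0.26<k/3=h-k$.
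Hence $g'-(h-k)g\le k$ and $g'<1$. Since $g$ is odd and is concave on
$[0,\pi/2]$, we also have
$g\sin\varphi\ge g'\varphi\sin\varphi\ge g'(1-\cos\varphi)$. As $h\ge1$ and
$kh\ge1$, this gives $g'-hg\sin\varphi\le kh\cos\varphi$. Altogether
$kH-H'\le k(1+hD)e^{-hD}$, and so
\[
-\Phi'(a)\ \ge\ ke^{-ka}\left(1-(1+hD)e^{-hD}\right)
=kh^2\int_0^{D(a)}e^{-ka-h\ell}\,\ell\,d\ell .
\]
This also holds when $D=\infty$.

\pt2 Suppose that a free step $(a,\ell)$ lands at $z'=(y,v(a),\sigma')$, with
centre $p$. The quantity $(p-x(a))\cdot v(a)^\perp$ equals $\sigma'$ and has
derivative $-\ell<0$. So if $\sigma'=1$, the ray begins to enter $B(p)$ at $a$,
and $H$ jumps from $e^{-h\ell}G_Y(y,v(a))$ to $e^{-h\ell}$. If $\sigma'=-1$, the
ray ceases to enter $B(p)$, and $H$ jumps from $-e^{-h\ell}$ to
$e^{-h\ell}G_Y(y,v(a))$. In both cases $\Phi$ drops by exactly
$e^{-ka-h\ell}U_Y(z')$.

\pt3 The only other exceptional values of $a$ are those where the point of entry
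passes from one circle to another through a crossing point. There $D$ is
continuous and positive, and the new circle has the smaller value of $D'$.
By~\eqref{eq:derivs} it has the larger value of $\varphi$, so $\Phi$ does not
jump upwards.

\smallskip
Adding up the three parts,
\[
U_Y(z)\ \ge\ kh^2\iint_{\text{free steps}}e^{-ka-h\ell}\,\ell\,d\ell\,da
\ +\sum_{\text{free steps that land}}e^{-ka-h\ell}\,U_Y(z').
\]
By induction on $m$, the runs with at most $m$ steps have total weight at most
$U_Y(z)/(kh^2)$. Now let $m\to\infty$.
\end{proof}

The bound $U_Y\le2$ alone would lose a factor $2$ at every new centre. This loss
disappears when we sum over the side on which the new centre lies.

\begin{prop}\label{prop:decay}
If $\lambda>1/\sqrt3$, then $\tau(\lambda)>0$.
\end{prop}

\begin{proof}
Since $\frac34(2\lambda)^3>2\lambda$, we can choose $h<2\lambda$ such that
$\varrho=2\lambda/(kh^2)<1$, where $k=3h/4$. This forces $h>2/\sqrt3$. Put
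$\mu=\frac34(2\lambda-h)>0$. By Proposition~\ref{prop:area} and $y_1\le L$, every
geodesic from $0$ to $y$ satisfies
\[
e^{\mu y_1-\lambda|T(\gamma)|}\le e^{4\pi\lambda}\,e^{-kA-h(L-A)} .
\]
Let $S^{(j)}_Y(z)$ be the total weight of $j+1$ consecutive runs from $z$,
including the factor $\lambda$ and the sum over signs at each of the $j$ cuts. We
claim that $S_Y^{(j)}(z)\le\varrho^jU_Y(z)/(kh^2)$.

For $j=0$ this is Lemma~\ref{lem:runs}. For $j\ge1$, suppose that the first run
ends at $y$ in direction $v$. The new centre is $p_\pm=y\pm v^\perp$, and its disc
does not meet the ray from $y$ in direction $v$. Hence
$G_{Y\cup\{p_\pm\}}(y,v)=G_Y(y,v)$, and so
\[
U_{Y\cup\{p_+\}}(y,v,1)+U_{Y\cup\{p_-\}}(y,v,-1)=2 .
\]
By induction,
$S^{(j)}_Y(z)\le S_Y(z)\cdot2\lambda\varrho^{j-1}/(kh^2)=\varrho^jS_Y(z)$, and the
claim follows from Lemma~\ref{lem:runs}.

The same cancellation applies at the first centre, and the initial flight has
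total weight $2\pi/h^2$. Thus~\eqref{eq:mecke} gives
$\chi(\mu)\le e^{4\pi\lambda}(2\pi/h^2)\sum_{n\ge0}\varrho^n<\infty$, and
therefore $\tau\ge\mu$.
\end{proof}

Planar duality turns this into a bound on the threshold.

\begin{thm}\label{thm:threshold}
$\lambda_c\le1/\sqrt3$. Equivalently, the critical mean degree of the random
geometric graph in the plane is at most $4\pi/\sqrt3<7.256$.
\end{thm}

\begin{proof}
Let $\lambda>1/\sqrt3$. If two unit squares are joined by a vacant path and both
are entirely vacant, then their centres are joined. By Harris--FKG, two unit
squares whose centres are at distance $m$ are thus joined with probability
$O(e^{-\tau m})$. Consequently,
\begin{equation}\label{eq:arm}
\pr(\text{a given unit square meets a vacant path of diameter}\ge m)
=O(m\,e^{-\tau m/2}),
\end{equation}
with constants depending on $\lambda$.

A closed vacant curve surrounding the disc of radius $R$ about $0$ crosses the
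positive horizontal axis at some distance $m\ge R$, and then has diameter at
least $m$. By~\eqref{eq:arm} and Proposition~\ref{prop:decay}, for large $R$ there
is no such curve with positive probability. This event is increasing. So is the
event that the disc of radius $R$ is covered, which also has positive
probability. Hence the two events hold together with positive probability. When
they do, the covered component containing $0$ is unbounded, since otherwise its
outer boundary would be such a curve. The graph then has an infinite component.
\end{proof}

\section{High-Density Properties}\label{sec:dense}

We now show that for large $\lambda$ the count of strings is almost exact. For
$0\le\mu<2\lambda$, let $q(\psi)=2\lambda-\mu\cos\psi$. The \emph{ideal weight} of
a string from $x$ to $y$ is
\[
e^{\mu(y_1-x_1)-2\lambda L}=\exp\Big(-\int_0^Lq(\psi(s))\,ds\Big).
\]
Let $Q(\psi)=\int_0^\psi q$, and let $\nu$ be the measure $\lambda q^{-2}d\psi$.
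An arc from direction $\psi$ to direction $\psi'$ has ideal weight
$e^{-|Q(\psi')-Q(\psi)|}$. The flights in direction $\psi'$ have total ideal
weight $\int_0^\infty e^{-q(\psi')\ell}\ell\,d\ell=q(\psi')^{-2}$. Hence one step,
taken with either sign and multiplied by $\lambda$, is described by the operator
\[
(Kf)(\psi)=\int_\real e^{-|Q(\psi')-Q(\psi)|}f(\psi')\,\nu(d\psi')
\]
on $2\pi$-periodic functions. Let $\mathbb T=\real/2\pi\mathbb Z$. On
$L^2(\mathbb T,\nu)$, the operator $K$ has a symmetric, continuous and positive
kernel, which is at most $3$ when $\lambda>1/2$. Its norm $\Lambda(\mu)$ is
therefore its only eigenvalue with a positive eigenfunction.

In the variable $Q$ we have $Kf=(1-\partial_Q^2)^{-1}(2\lambda q^{-3}f)$. It
follows that $Kf=f$ is equivalent to~\eqref{eq:SL}, and that
\begin{equation}\label{eq:rayleigh}
\Lambda(\mu)=\max_f\ \frac{2\lambda\int_{\mathbb T}f^2/q^2}
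{\int_{\mathbb T}(f'^2/q+qf^2)} .
\end{equation}
We shall also use a limiting version of this formula. For $b>0$, put
$q_b(w)=b+w^2/2$ and
\begin{equation}\label{eq:limit}
\Lambda_\infty(b)=\sup_{f\in C_c^\infty(\real)\setminus\{0\}}\
\frac{\int_\real f^2/q_b^2}{\int_\real(f'^2/q_b+q_bf^2)} .
\end{equation}

\begin{lem}\label{lem:spectral}
For $\lambda>1/2$, the equation $\Lambda(\mu)=1$ has a unique root
$\tau_*\in(0,2\lambda)$, and $2\lambda-\tau_*\ge1/(4\lambda)$. Moreover, the
following statements hold for large $\lambda$.
\begin{enumerate}
\item If $\mu=(1-\delta)\tau_*$ with $0<\delta<1$, then
$\sum_{n\ge0}\sup K^n1\le C\lambda^3/\delta$.
\item If $\mu=\tau_*+e^{-c\lambda}$ with $c$ small enough, then the strings from
$0$ that begin and end with a flight and satisfy $|\psi|<\pi/4$ have infinite
total ideal weight. Here a string with $n$ arcs is integrated against
$\lambda^ndp_1\cdots dp_n\,dy$.
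\item $\tau_*=2\lambda-(\beta+o(1))(2\lambda)^{1/3}$, where $\beta$ is the unique
root of $\Lambda_\infty(\beta)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\ge1$ we have $\Lambda^n\le\sup K^n1\le3\nu(\mathbb T)\Lambda^{n-1}$. Each
$K^n1(\psi)$ is a Laplace transform in $\mu$, and so is log-convex. Hence
$\Lambda$ is log-convex. Clearly $\Lambda(0)=1/(4\lambda^2)<1$, and taking $f=1$
in~\eqref{eq:rayleigh} gives
$\Lambda(\mu)\ge2\lambda(4\lambda^2-\mu^2)^{-3/2}$. These facts imply the first
sentence of the lemma. In particular, $q\ge1/(4\lambda)$ and
$\nu(\mathbb T)\le C\lambda^3$ whenever $\mu\le\tau_*$.

\stm1 Log-convexity gives $\Lambda(\mu)\le(4\lambda^2)^{-\delta}\le e^{-\delta}$,
and we sum the geometric series.

\stm2 First take $\mu=\tau_*$. Let $f>0$ satisfy $Kf=f$ and $\|f\|_2=1$, so that
$\max f\le3\nu(\mathbb T)^{1/2}\le C\lambda^{3/2}$. For $\pi/8\le|\psi|\le\pi$ we
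have $q\ge\lambda/8$, and hence $\partial_Q^2f=(1-2\lambda q^{-3})f\ge f/4$. Let
$I=(-\pi/4,\pi/4)$. Every point of $\mathbb T\setminus I$ is at distance at least
$c\lambda$, in the variable $Q$, from both ends of that range. By the maximum
principle, $f\le e^{-c\lambda}$ on $\mathbb T\setminus I$.

Let $K_I$ be defined like $K$, but with $\psi$ and $\psi'$ restricted to $I$, and
let $f_I$ be the restriction of $f$. Arcs that wind around $\mathbb T$ from $I$ to
$I$ contribute at most $3e^{-2\pi\lambda}$ to the kernel of $K$. Therefore
$\langle f_I,K_If_I\rangle\ge1-e^{-c\lambda}$. By the spectral theorem and
Jensen's inequality, for even $n$ we get
\[
\langle1,K_I^n1\rangle\ge\frac{\langle f_I,K_I^nf_I\rangle}{(\max f)^2}
\ge c\lambda^{-3}(1-e^{-c\lambda})^n .
\]
The strings in the statement that have $n$ arcs have total ideal weight
$\lambda^{-1}\langle1,K_I^n1\rangle$. Now increase $\mu$ by $\epsilon$. This does
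not decrease the weight of an arc in $I$, and it multiplies each factor $q^{-2}$
by at least $1+\epsilon/(2\lambda)$. So the sum over $n$ diverges for
$\epsilon=e^{-c\lambda/2}$.

\stm3 Fix $b>0$, put $\mu=2\lambda-b(2\lambda)^{1/3}$, and rescale by
$w=(2\lambda)^{1/3}\psi$. Then $\tilde q(w)=(2\lambda)^{-1/3}q(\psi)$ tends to
$q_b(w)$ locally uniformly, and $\tilde q(w)\ge b+w^2/10$ for $|\psi|\le\pi$.
Also $dQ=\tilde q\,dw$ and $d\nu=\frac12\tilde q^{-2}dw$. Transferred to
$L^2(dw)$, the kernel of $K$ is at most
$\frac32(b+w^2/10)^{-1}(b+w'^2/10)^{-1}$, and it tends pointwise to
\[
\frac1{2q_b(w)q_b(w')}\exp\Big(-\Big|\int_w^{w'}q_b\Big|\Big).
\]
By dominated convergence, it converges in Hilbert--Schmidt norm. As
in~\eqref{eq:rayleigh}, the limit operator has norm $\Lambda_\infty(b)$. Thus
$\Lambda(\mu)\to\Lambda_\infty(b)$.

The form of the limit kernel shows that $\Lambda_\infty$ is continuous and
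strictly decreasing. By~\eqref{eq:limit}, it is at most $b^{-3}$, and it tends to
infinity as $b\to0$ (take $f$ constant near $0$). So $\beta$ is well defined. For
large $\lambda$ we have $\mu<\tau_*$ if $b>\beta$, and $\mu>\tau_*$ if $b<\beta$.
\end{proof}

The ideal weight can be too small where a geodesic comes back near itself. Call
a time interval $[s,s']$ a \emph{return} if $s'-s\ge\pi$ and
$|\gamma(s')-\gamma(s)|\le2$. The components of the union of all returns are
called \emph{tangles}. They are closed intervals of length at least $\pi$.
Lemma~\ref{lem:local}(1) has two consequences:
\begin{itemize}
\item[(a)] if the normals at two distinct times meet, then these times lie in one
tangle;
\item[(b)] if two different arcs have the same centre, then they lie in one
tangle, together with everything between them.
\end{itemize}
We next show that a tangle uses much more area than its horizontal progress
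requires.

\begin{lem}\label{lem:tangle}
There is an absolute constant $c_0>0$ with the following property. Let $W$ be a
tangle of a geodesic $\gamma$, and let $d$ be the horizontal distance between the
ends of $\gamma|_W$. Then $|N(\gamma|_W)|\ge2d+c_0|W|$.
\end{lem}

\begin{proof}
Write $N=N(\gamma|_W)$, and call the horizontal coordinate of a point its
\emph{level}. By reflection, assume that the level increases by $d$ over $W$.

\pt1 Every return contains a time at which $|\sin\psi|\ge1/\sqrt2$. Otherwise its
ends would be at distance at least $\pi/\sqrt2>2$. Hence it contains an interval
of length $\epsilon=1/32$ on which $|\sin\psi|\ge1/2$. The ends $x,x'$ of the
corresponding piece of $\gamma$ differ by at least $\epsilon/2$ vertically, and by
at most $\epsilon$ horizontally. Call the level of $x$ \emph{steep}. At every
level within $\epsilon$ of it, the vertical section of $B(x)\cup B(x')$ has
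length at least $2\sqrt{1-4\epsilon^2}+\epsilon/2\ge2+\epsilon/4$.

Choose a maximal family of steep levels, coming from returns in $W$, that are at
least $1$ apart. Let $m\ge1$ be its size. Consider a horizontal segment joining
the levels of the ends of $\gamma|_W$. Its $1$-neighbourhood has area $2d+\pi$,
and its vertical sections have length at most $2$. Each of these sections is no
longer than the section of $T(\gamma|_W)$ at the same level. So
$|T(\gamma|_W)|\ge2d+\pi+m\epsilon^2/2$, and by~\eqref{eq:tube},
\begin{equation}\label{eq:t1}
|N|-2d\ge m/2048 .
\end{equation}

\pt2 Call a return in $W$ \emph{long} if its length exceeds $100$. Every level
visited during any other return in $W$ is within $101$ of one of the $m$ chosen
levels. Hence the union of the long returns has measure at least $d-202m$. A
finite family of intervals has a disjoint subfamily covering at least half of its
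union. So we can find disjoint long returns of total length at least
$0.49(d-202m)$. On each of them the level increases by at most $2$, which is less
than $0.02$ times its length. Therefore
\[
|W|-d\ge0.98\cdot0.49\,(d-202m)\ge0.48d-100m ,
\]
and so $2d\le1.4|W|+140m$. Proposition~\ref{prop:area} gives
$|N|\ge1.5|W|-4\pi$, whence
\begin{equation}\label{eq:t2}
|N|-2d\ge0.1|W|-153m .
\end{equation}
The statement follows by eliminating $m$ between~\eqref{eq:t1}
and~\eqref{eq:t2}.
\end{proof}

\begin{prop}\label{prop:lower}
For large $\lambda$, we have $\tau\ge\tau_*-e^{-c\lambda}$.
\end{prop}

\begin{proof}
Put
\[
h=c_0\lambda/2,\qquad k=3h/4,\qquad\eta=e^{-\pi h/2},\qquad
\delta=\sqrt\eta,\qquad\mu=(1-\delta)\tau_* .
\]
Let $q_0=1/(4\lambda)$, so that $q_0\le\min(q,h)$. It suffices to show that
$\chi(\mu)<\infty$.

Consider a geodesic from $0$ to $y$. By (a), the normals outside the tangles and
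the sets $N(\gamma|_W)$ for the tangles $W$ are all disjoint. Using
Lemma~\ref{lem:tangle}, $\mu<2\lambda$ and $|W|\ge\pi$, we get
\begin{equation}\label{eq:split}
e^{\mu y_1-\lambda|T(\gamma)|}\le
\exp\Big(-\int_{\text{outside tangles}}q(\psi(s))\,ds\Big)
\prod_W\eta^2e^{-h|W|}.
\end{equation}
Cut the string into an initial flight and runs, as in
Section~\ref{sec:threshold}, and regard each run as a closed time interval. Call
a run \emph{plain} if it meets no tangle, \emph{tangled} if it is contained in a
tangle, and \emph{mixed} otherwise. A plain run is never adjacent to a tangled
one. Each mixed run extends beyond an end of some tangle that it meets, so there
are at most two mixed runs per tangle. We may thus give each mixed run one of the
factors $\eta$ in~\eqref{eq:split}. By (b), a run with more than one step lies in
tangles, except possibly for its last flight.

We now bound the total weight of each type of run, uniformly in the starting
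state and in $Y$. We include the factor $\lambda$ and the two signs at the cut
that follows the run. For the last run this is an overestimate.
\setcounter{equation}{\value{equation}}

\smallskip\noindent\emph{Case 1 (plain runs).} These are single steps with their
ideal weight. So $n$ consecutive plain runs have total weight at most
$2\sup K^n1$.

\smallskip\noindent\emph{Case 2 (tangled runs).} The weight of such a run is at
most $e^{-hL}\le e^{-kA-h(L-A)}$. By Lemma~\ref{lem:runs}, the total is at most
$4\lambda/(kh^2)\le1/2$.

\smallskip\noindent\emph{Case 3 (mixed runs).} Leave aside the factor
$2\lambda\eta$. The single steps contribute at most
$\iint e^{-q_0(a+\ell)}\ell\,d\ell\,da=q_0^{-3}$. The longer runs are weighted at
rate $h$, except on the last flight, where the rate is at least $q_0$. For every
$D\le\infty$, a change of scale gives
$\int_0^De^{-q_0\ell}\ell\,d\ell\le(h/q_0)^2\int_0^De^{-h\ell}\ell\,d\ell$. So by
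Lemma~\ref{lem:runs} they contribute at most $2/(kq_0^2)$. The total is at most
$C\lambda^4\eta$.

\smallskip
If there are $j$ mixed runs, they separate the others into $j+1$ possibly empty
blocks. Each block is entirely plain or entirely tangled. By Cases 1 and~2 and
Lemma~\ref{lem:spectral}(1), a block has total weight at most
$Z=C\lambda^3/\delta$. The initial flight has total weight at most $2\pi/q_0^2$.
Thus~\eqref{eq:mecke} gives
\[
\chi(\mu)\le C\lambda^3\sum_{j\ge0}Z^{j+1}(C\lambda^4\eta)^j .
\]
This is finite, since $Z\lambda^4\eta=C\lambda^7\sqrt\eta\to0$.
\end{proof}

For the opposite inequality we count only strings that are walled in on both
sides, so that no configuration is counted twice.

\begin{prop}\label{prop:upper}
For large $\lambda$, we have $\tau\le\tau_*+e^{-c\lambda}$.
\end{prop}

\begin{proof}
Consider strings from $0$ to $y$ that begin and end with a flight and satisfy
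$|\psi|<\pi/4$. Such a string is the graph of a function on $[0,y_1]$, and
$L\le\sqrt2\,y_1$. By Lemma~\ref{lem:local}(1), its centres are distinct. They
also lie outside $T(\gamma)$. To see this, prolong $\gamma$ by two rays. A centre
at distance less than $1$ from the prolonged curve would lie on the normal at its
nearest point, contradicting the same lemma.

The \emph{guards} of $\gamma$ are the discs of radius $0.1$ centred at the points
$\gamma(j/10)\pm1.7e_2$, for integers $0\le j\le10L$. They are disjoint from
$T(\gamma)$, because $1.7/\sqrt2>1.1$. Call $\gamma$ \emph{good} if its centres
belong to $\cP$, if $T(\gamma)\cap\cP=\emptyset$, and if every guard contains a
point of $\cP$. The last condition implies that the translates $\gamma\pm e_2$
are completely covered by discs.

\pt1 There is at most one good string from $0$ to $y$. Suppose that there are
two, the graphs of $f_1$ and $f_2$, with $\max(f_1-f_2)>0$. Let $x$ be the largest
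point where this maximum is attained. Then $f_1'(x)=f_2'(x)$, and $f_1-f_2$ is
not convex immediately to the right of $x$. So there, either $f_1$ follows an arc
turning right or $f_2$ follows an arc turning left.

In the first case, the disc of that arc contains an open vertical segment of
length $2\cos\psi>\sqrt2$ immediately below $(x,f_1(x))$. The second string
avoids this disc, so $f_1(x)-f_2(x)>\sqrt2$. The other case gives the same
inequality. Hence $f_1-f_2=1$ somewhere. The second string then meets a covered
translate of the first, which is impossible.

\pt2 By Part~1, $\pr(0\conn y)$ is at least the expected number of good strings,
which we compute with the Mecke formula. Let $\zeta=e^{-\pi\lambda/100}$ be the
probability that a guard is empty. We use~\eqref{eq:tube}, the independence of
$\cP$ inside and outside $T(\gamma)$, and Harris--FKG for the guards. Once its
centres have been added to $\cP$, a string is good with probability at least
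\[
e^{-\lambda(2L+\pi)}(1-\zeta)^{20L+2}\ \ge\
\tfrac12e^{-\pi\lambda}\,e^{-2\lambda L-60\zeta y_1}.
\]
Hence $\chi(\mu+60\zeta)$ is at least $\frac12e^{-\pi\lambda}$ times the total
ideal weight, at parameter $\mu$, of the strings considered. By
Lemma~\ref{lem:spectral}(2), this is infinite for $\mu=\tau_*+e^{-c\lambda}$. So
$\tau\le\tau_*+e^{-c\lambda}+60\zeta$.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} and
Lemma~\ref{lem:spectral}(3) together prove our second theorem.

\begin{thm}\label{thm:rate}
For $\lambda>1/2$ and $q=2\lambda-\mu\cos\psi$, let $\tau_*(\lambda)$ be the
unique $\mu\in(0,2\lambda)$ for which~\eqref{eq:SL} has a positive
$2\pi$-periodic solution. There is $c>0$ such that, for all large $\lambda$,
\[
|\tau(\lambda)-\tau_*(\lambda)|\le e^{-c\lambda}.
\]
In particular, $\tau(\lambda)=2\lambda-(\beta+o(1))(2\lambda)^{1/3}$, where
$\beta$ is the unique value of $b$ for which the supremum in~\eqref{eq:limit}
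equals $1$.
\end{thm}

We finish by translating this into the units used for barrier coverage.

\begin{cor}\label{cor:barrier}
Place sensors of range $r/2$ at the points of a Poisson process of intensity $1$
in the strip $[0,H]\times\real$. Let $P(H,r)$ be the probability that an
uncovered path in $[0,H]\times[-H^2,H^2]$ joins the two sides of the strip. Then,
for large $r$,
\[
\lim_{H\to\infty}-\frac{\log P(H,r)}H=\frac2r\,\tau_*(r^2/4)+O(e^{-cr^2})
=r-\big(2^{2/3}\beta+o(1)\big)\,r^{-1/3}.
\]
\end{cor}

\begin{proof}
Rescale so that the discs have radius $1$. Then $\lambda=r^2/4$, and the strip
has width $H'=2H/r$. Extend the process to the whole plane. Every crossing
contains a path of $V(\cP)$ joining the levels $1$ and $H'-1$. So by the first
paragraph of the proof of Theorem~\ref{thm:threshold},
$P(H,r)=O(H^4e^{-\tau H'})$. Conversely, a vacant path from $0$ to $H'e_1$ contains
a crossing, unless its diameter is at least $2H^2/r$. By~\eqref{eq:arm}, the
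latter event has probability $o(t(H'))$. Hence the limit equals $2\tau/r$, and
Theorem~\ref{thm:rate} applies.
\end{proof}

As a numerical check, which plays no part in the proofs, the trial function
$e^{-w^2/2}$ in~\eqref{eq:limit} gives the lower estimate $1.126$ for
$2^{2/3}\beta$. This is consistent with the simulated value
$\alpha\approx1.12794$.

\section{Conclusion}

By counting shortest vacant paths we have lowered the rigorous upper bound on the
critical mean degree from $10.588$ to $4\pi/\sqrt3$. The same count determines
the decay rate of vacant connections at high intensity, up to an exponentially
small error.

The value of $\lambda_c$ remains open. Since $\Lambda(0)=1/(4\lambda^2)$, the
ideal count becomes critical at $\lambda=1/2$, which is mean degree $2\pi$. The
difference between this and our bound comes entirely from the term $A/2$ in
Proposition~\ref{prop:area}, which charges every turn for a possible overlap. We
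expect that the bound $2\pi$ can be reached by showing that few turns actually
overlap, but we have not proved this. Going below $2\pi$ would require taking
into account that several taut strings may join the same two points.

\end{document}
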